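\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\qb}[2]{\binom{#1}{#2}_{\!q}}

\begin{document}
\title{Colored torus knot polynomials, triality and Wilson loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a terminating basic hypergeometric expression for the HOMFLY polynomials of torus knots and links colored by arbitrary Young diagrams. It holds for generic $c=q^{N/2}$ and is symmetric, term by term, under exchange of the two windings. The generating function of all colors is a single determinant of $q$-oscillator matrix elements. In the fundamental representation the symmetry extends to all permutations of the windings $m,n$ and the rank $N$. It follows that the whole HOMFLY polynomial, and not only its leading term at large $N$, is a Wilson loop of two-dimensional Yang-Mills theory. For every color we also prove two-sided bounds that compare the knot invariant with the $1/2$-BPS Wilson loop of $\mathcal N=4$ SYM theory.
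\end{abstract}

\maketitle

\section{Introduction}

The HOMFLY polynomial $X$ equals $1$ on the unknot and satisfies
\[
cX(L_+)-c^{-1}X(L_-)=(q^{1/2}-q^{-1/2})X(L_0).
\]
At $c=q^{N/2}$ it is a normalized Wilson loop of $U(N)$ Chern-Simons theory on $S^3$ in the fundamental representation \cite{Witten}. Other representations $\lambda$ give the colored polynomials.

Let $T_{m,n}$ be the torus knot with coprime windings $m,n\ge1$. We write $\ct(\square)$ and $h(\square)$ for the content and hook length of a box of a Young diagram $\nu$, and $\ct(\nu)$ for the sum of the contents. Put
\[
\theta_\nu=c^{|\nu|}q^{\ct(\nu)},\qquad
\dim_q\nu=\prod_{\square\in\nu}\frac{c\,q^{\ct(\square)/2}-c^{-1}q^{-\ct(\square)/2}}{q^{h(\square)/2}-q^{-h(\square)/2}} .
\]
Also put $[k]=(q^{k/2}-q^{-k/2})/(q^{1/2}-q^{-1/2})$, and write $[N]=\dim_q\square$ even when $c$ is generic. In the framing defined by the torus, the unnormalized colored invariant is given by the Rosso-Jones formula \cite{RJ,LZ}
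\begin{equation}\label{RJ}
W_\lambda(T_{m,n})=\sum_\nu c_{\lambda,n}^{\nu}\,\theta_\nu^{m/n}\dim_q\nu,\qquad
s_\lambda(x_1^n,x_2^n,\dots)=\sum_\nu c_{\lambda,n}^{\nu}s_\nu(x).
\end{equation}
Zero framing is reached by multiplying by $\theta_\lambda^{-mn}$. In particular $X(T_{m,n})=c^{-mn}W_\square/[N]$.

The symmetry $m\leftrightarrow n$ is hidden in \eqref{RJ}. For $\lambda=\square$, Giasemidis and Tierz \cite{GT} made it explicit by proving a corrected form of an expression proposed in \cite{BEM}:
\begin{equation}\label{GT}
X(T^*_{m,n})=c^{(m-1)(n-1)}\frac{[m+n-1]!}{[m]![n]!}\,{}_2\phi_1(q^{1-m},q^{1-n};q^{1-m-n};q,c^2).
\end{equation}
The star denotes the mirror image, obtained by $c\to c^{-1}$. They identified the $q\to1$ limit of \eqref{GT} with a Wilson loop of 2d Yang-Mills theory, and a further limit with a BPS Wilson loop. They left open both the colored case and the computation of the biorthogonal $q$-oscillator matrix elements attached to $T_{m,n}$.

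Several descriptions of the colored invariants are available. The matrix integral of \cite{BEM} and the Weyl group sums of \cite{Kanade} are symmetric in $m$ and $n$, but they are defined separately for each integer $N$. The Hall-Littlewood formula for one-column colors \cite{MMS} and the free-fermion formulas of \cite{DPSS} hold for generic $c$, but they treat the two windings differently. The symmetry has been explained through Cherednik algebras \cite{EGL} and, recently, through topological recursion \cite{HS}. There are also lattice path formulas for the refined invariants \cite{Mellit,BHMPS}, and determinant formulas for a different family of knots, the double braids \cite{KM}. To our knowledge, none of these works gives a hypergeometric expression that covers every color, holds for generic $c$ and displays the symmetry.

We give such an expression in Theorem \ref{main}. It also covers torus links and, more generally, links made of positive torus knots on concentric tori. The method is to write the knot operator as a product of powers of a bidiagonal matrix and of its transpose. We use three known tools: the fermionic form of \eqref{RJ} \cite{DPSS}, Wick's theorem, and a Newton interpolation basis of the kind that underlies cyclotomic expansions \cite{BG}.

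Section \ref{hyper} proves the formula, together with a determinant for the generating function of all colors and a theorem on its zeros. It ends with the permutation symmetry of $(m,n,N)$ in the fundamental representation. Section \ref{gauge} turns to gauge theory. There the Yang-Mills limit of \cite{GT} is replaced by an identity valid at every $q$, and the BPS limit by two-sided bounds valid for every color. Notation for $q$-series and two auxiliary identities are collected in the Appendix.

\section{Hypergeometric expressions for colored HOMFLY polynomials}\label{hyper}

The colors span the ring of symmetric functions, viewed as part of the skein of an unknotted solid torus. Embedding the solid torus in $S^3$ gives the map $\ev(s_\nu)=\dim_q\nu$. For positive integers $m,n$ with greatest common divisor $k$, let $P_{m,n}$ be the curve $(m/k,n/k)$ on the boundary, framed by the torus and decorated by the power sum $p_k$. It acts on symmetric functions by
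\begin{equation}\label{P}
P_{m,n}=\theta^{m/n}\,p_n\,\theta^{-m/n},\qquad \theta s_\nu=\theta_\nu s_\nu ;
\end{equation}
see \cite{LLR} and \cite[Section 4]{MS}. This is the only topological input that we use. Define
\[
G(m_1,n_1;\dots;m_s,n_s)=\ev\big(P_{m_1,n_1}\cdots P_{m_s,n_s}\,1\big).
\]
This is the invariant of $s$ decorated curves on concentric tori, the first being outermost. The Frobenius formula turns \eqref{RJ} into
\begin{equation}\label{Frob}
W_\lambda(T_{m,n})=\sum_{\mu\,\vdash|\lambda|}\frac{\chi^\lambda(\mu)}{z_\mu}\,G(\mu_1m,\mu_1n;\,\mu_2m,\mu_2n;\dots),
\end{equation}
where $\chi^\lambda$ is the symmetric group character and $z_\mu$ is the order of the centralizer. The same expansion, applied to each component, handles links with arbitrary colors. It is therefore enough to compute $G$.

A single family of series will appear, symmetric in its three arguments:
\[
\Phi_e(u_1,u_2,u_3)={}_3\phi_2(u_1,u_2,u_3;q^{e+1},0;q,q)
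=\sum_{i\ge0}\frac{(u_1;q)_i(u_2;q)_i(u_3;q)_i}{(q;q)_i(q^{e+1};q)_i}\,q^i .
\]
When terminating, these are Al-Salam-Chihara polynomials \cite{GR}. For $j\in\mathbb Z$ set
\[
y_j=c^2q^j,\qquad b_j=y_{j-1}(y_j-1),\qquad \kappa_{m,n}=q^{mn/2}(q^{1/2}/c)^{m+n},
\]
and fix a square root of each $b_j$. Define a matrix $\cO(m,n)$ indexed by $\mathbb Z$ through the following formula, in which $e\ge0$:
\begin{multline}\label{O}
\cO_{j+e,j}(m,n)=\cO_{j,j+e}(n,m)\\
=\kappa_{m,n}\qb{n}{e}\,y_j^{\,m+n-e}\sqrt{b_{j+1}}\cdots\sqrt{b_{j+e}}\;\Phi_e(q^{e-n},q^{-m},y_j^{-1}).
\end{multline}
Thus $\cO_{j,k}(m,n)=0$ unless $-m\le j-k\le n$, and exchanging $m$ and $n$ transposes the matrix. Finally, set
\begin{equation}\label{F}
F(m,n)=[N]\,q^{mn/2}(c/q^{1/2})^{m+n-1}\,\Phi_1(q^{1-m},q^{1-n},qc^{-2}).
\end{equation}

\begin{theorem}\label{main}
For all positive integers $m_i,n_i$, the following identity holds in $\mathbb Q(q^{1/2})[c^{\pm1}]$:
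\begin{multline}\label{cycle}
G(m_1,n_1;\dots;m_s,n_s)=\sum_{\sigma\in S_s}(-1)^{\operatorname{exc}\sigma}\sgn\sigma
\prod_{\sigma(i)=i}F(m_i,n_i)\\
\times\sum_{j}\ \prod_{\sigma(i)\ne i}\cO_{j_i,\,j_{\sigma(i)}}(m_i,n_i).
\end{multline}
Here $\operatorname{exc}\sigma=\#\{i:\sigma(i)>i\}$. The inner sum has one integer index $j_i$ for each point moved by $\sigma$, subject to
\[
j_{\sigma(i)}\ge0\ \text{ if }\sigma(i)>i,\qquad j_{\sigma(i)}<0\ \text{ if }\sigma(i)<i .
\]
Only indices with $|j_i|\le B=\min(\sum m_i,\sum n_i)$ contribute, so all sums terminate. Exchanging $m_i\leftrightarrow n_i$ for every $i$, and reversing the order of the pairs, permutes the terms of \eqref{cycle}.
\end{theorem}

For a torus knot or link the operators \eqref{P} commute, so the order of the pairs is immaterial. Equations \eqref{Frob} and \eqref{cycle} then give every $W_\lambda(T_{m,n})$ in symmetric form. Each term has at most $2|\lambda|$ summation indices, whatever the values of $m$, $n$ and $N$. For example, $W_\square=F(m,n)$, and the two colors of size two are
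\[
\left.\begin{matrix}W_{(2)}\\ W_{(1,1)}\end{matrix}\right\}
=\frac12\Big(F(m,n)^2\pm F(2m,2n)+\sum_{j<0\le k}\cO_{j,k}(m,n)\,\cO_{j,k}(n,m)\Big).
\]
As a check, \eqref{cycle} gives $G(1,1;1,1)=c^2([N]^2+c^2-1)$. This agrees with the framed Hopf link invariant $\theta_{(2)}\dim_q(2)+\theta_{(1,1)}\dim_q(1,1)$.

\subsection{The $q$-oscillator matrices}

Let $L$ be the lower bidiagonal matrix with entries $L_{j,j}=y_j$ and $L_{j,j-1}=\sqrt{b_j}$, and let $U$ be its transpose. Then
\begin{equation}\label{UL}
UL=qLU .
\end{equation}
Indeed, off the diagonal this says $y_{j+1}=qy_j$, and on the diagonal it says $y_j^2+b_{j+1}=q(y_j^2+b_j)$.

\begin{lemma}\label{osc}
We have $\cO(m,n)=\kappa_{m,n}L^nU^m$ and $\cO(m,n)^r=\cO(rm,rn)$. If $c=q^{N/2}$ with $N$ a positive integer, then $\sum_{j=-N}^{-1}\cO_{j,j}(m,n)=F(m,n)$.
\end{lemma}

\begin{proof}
The complete symmetric polynomial $h_{n-i}(y_k,\dots,y_{k+i})$ equals $\qb{n}{i}y_k^{n-i}$. Hence
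\[
(L^n)_{k+i,k}=\qb{n}{i}y_k^{\,n-i}\sqrt{b_{k+1}}\cdots\sqrt{b_{k+i}} .
\]
For $m,n,e\ge0$ it follows that
\[
(L^nU^m)_{j+e,j}=\sqrt{b_{j+1}}\cdots\sqrt{b_{j+e}}\,\sum_{i\ge0}\qb{n}{e+i}\qb{m}{i}\,y_{j-i}^{\,m+n-e-2i}\,b_j\cdots b_{j-i+1}.
\]
The last two factors are
\[
y_{j-i}^{\,m+n-e-2i}=y_j^{\,m+n-e-2i}q^{2i^2-i(m+n-e)},\qquad
b_j\cdots b_{j-i+1}=y_j^{2i}q^{-i^2}(y_j^{-1};q)_i .
\]
Apply \eqref{binom} to both binomials. The powers of $q$ combine to $q^i$, and we obtain \eqref{O} without the factor $\kappa_{m,n}$. The entries above the diagonal follow by transposition. By \eqref{UL} we have $(L^nU^m)^r=q^{mn\binom r2}L^{rn}U^{rm}$, which gives the second claim.

For the trace, put $Y=L^{n-1}U^m$. Then $YL-LY=(q^m-1)L^nU^m$, while
\[
(YL-LY)_{j,j}=\sqrt{b_{j+1}}\,Y_{j,j+1}-\sqrt{b_j}\,Y_{j-1,j}.
\]
Since $b_{-N}=0$, the sum over $-N\le j<0$ telescopes to $\sqrt{b_0}\,Y_{-1,0}$. By the formula just proved, this equals
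\[
b_0\,\frac{q^m-1}{q-1}\,y_{-1}^{\,m+n-2}\,\Phi_1(q^{1-m},q^{1-n},y_{-1}^{-1}).
\]
Now use $y_{-1}=c^2/q$ and $b_0=y_{-1}(c^2-1)$, and multiply by $\kappa_{m,n}/(q^m-1)$. The result is \eqref{F}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We first check the assertions about the right side of \eqref{cycle}. Every nontrivial cycle of $\sigma$ carries both a negative and a nonnegative index. Around the cycle the total rise of the index equals its total fall, and both are at most $B$. This gives $|j_i|\le B$. Each $\sqrt{b_j}$ occurs an even number of times around a cycle, so the right side is a Laurent polynomial in $c$.

For the symmetry, put $k_i=j_{\sigma(i)}$. Then
\[
\cO_{j_i,j_{\sigma(i)}}(m_i,n_i)=\cO_{k_i,k_{\sigma^{-1}(i)}}(n_i,m_i).
\]
Once the order of $1,\dots,s$ is reversed, the sign and the inequalities attached to $(\sigma,j)$ become those attached to $(\sigma^{-1},k)$. Moreover $F(m,n)=F(n,m)$. This proves the last statement of the theorem.

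Both sides of \eqref{cycle} are Laurent polynomials in $c$, so it suffices to compare them at $c=q^{N/2}$ for all integers $N\ge B$. Steps 1 and 2 below hold for every $N\ge1$ and every $q$ that is not a root of unity.

\smallskip\noindent\emph{Step 1: fermions.}
The Schur functions with more than $N$ rows span an ideal that is preserved by $\theta$ and killed by $\ev$. We may therefore work in $N$ variables. Identify $s_\nu$ with $x^{l_1}\wedge\dots\wedge x^{l_N}$, where $l_i=\nu_i+N-i$, and put $\eta=(N-1)/2$.

Up to a constant, $\theta_\nu=q^{\sum_i(l_i-\eta)^2/2}$. Multiplication by $p_n$ is the derivation of the exterior algebra induced by $x^n$. By \eqref{P}, $P_{m,n}$ is then the derivation induced by
\[
x^l\longmapsto q^{mn/2+m(l-\eta)}x^{l+n}.
\]
Weyl's formula reads $\ev(s_\nu)=q^{-\eta|\nu|}\ell(s_\nu)$. Here $\ell(f_1\wedge\dots\wedge f_N)$ is proportional to $\det\big(f_i(q^{k-1})\big)_{i,k=1}^N$, normalized so that $\ell(\Omega)=1$ for $\Omega=x^{N-1}\wedge\dots\wedge x^0$.

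Since $P_{m,n}$ raises $|\nu|$ by $n$, we can replace $\ev$ by $\ell$ if we multiply each $P_{m,n}$ by $q^{-\eta n}$. The one-particle operator then becomes
\begin{equation}\label{onebody}
\kappa_{m,n}\,x^nD^m,\qquad (Df)(x)=f(qx).
\end{equation}

\smallskip\noindent\emph{Step 2: the Newton basis.}
Let $u_l=\prod_{r=0}^{l-1}(x-q^r)$. We have $\Omega=u_{N-1}\wedge\dots\wedge u_0$, and for $l\ge N$ the polynomial $u_l$ vanishes at $1,q,\dots,q^{N-1}$. So, in the basis of wedge products of the $u_l$, the functional $\ell$ extracts the coefficient of $\Omega$. Moreover,
\[
xu_l=q^lu_l+u_{l+1},\qquad Du_l=q^lu_l+q^{l-1}(q^l-1)u_{l-1}.
\]
For $l=N+j$ we have $q^l=y_j$ and $q^{l-1}(q^l-1)=b_j$. In the basis $u_{N+j}/(\sqrt{b_{1-N}}\cdots\sqrt{b_j})$, with $j\ge-N$, the operators $x$ and $D$ therefore have matrices $L$ and $U$. By Lemma \ref{osc}, the matrix of \eqref{onebody} is $\cO(m,n)$.

Write $\cO_i=\cO(m_i,n_i)$, and let $\epsilon_i$ be commuting variables with $\epsilon_i^2=0$. The $N$-th exterior power of $1+\epsilon_i\cO_i$ equals $1$ plus $\epsilon_i$ times the derivation induced by $\cO_i$. Hence $G$ is the coefficient of $\epsilon_1\cdots\epsilon_s$ in
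\begin{equation}\label{minor}
\det_{-N\le j,k<0}\Big((1+\epsilon_1\cO_1)\cdots(1+\epsilon_s\cO_s)\Big)_{j,k}.
\end{equation}

\smallskip\noindent\emph{Step 3: Wick expansion.}
The $\cO_i$ are band matrices, so we may discard all indices above a sufficiently large bound. Lemma \ref{wick} of the Appendix then gives
\[
G=\sum_{j_1,\dots,j_s\ge-N}\ \det_{1\le i,k\le s}\Big((\cO_i)_{j_i,j_k}\,\big(\mathbf 1_{j_k<0}-\mathbf 1_{i<k}\big)\Big).
\]
Expand the determinant over $\sigma\in S_s$. A fixed point $i$ contributes $\sum_{j=-N}^{-1}(\cO_i)_{j,j}$, which is $F(m_i,n_i)$ by Lemma \ref{osc}. If $\sigma(i)>i$, the factor in brackets is $-\mathbf 1_{j_{\sigma(i)}\ge0}$. If $\sigma(i)<i$, it is $\mathbf 1_{j_{\sigma(i)}<0}$. This is \eqref{cycle}. \qed

\subsection{A determinant for all colors}

The invariants of one knot in all representations can be collected into a single determinant, on which $m\leftrightarrow n$ acts by transposition.

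\begin{theorem}\label{det}
For $|q|>1$ and any $c\neq0$,
\begin{equation}\label{fred}
\sum_\lambda s_\lambda(z)\,W_\lambda(T_{m,n})=\det_{j,k<0}\Big(\delta_{j,k}+\sum_{r\ge1}h_r(z)\,\cO_{j,k}(rm,rn)\Big).
\end{equation}
The determinant is defined by its expansion in principal minors, which converges absolutely in each degree in $z$. If $c=q^{N/2}$, the indices may be restricted to $-N\le j,k<0$.
\end{theorem}

\begin{proof}
Let $g(x)=\sum_{r\ge0}h_r(z)x^r=\exp\sum_{k\ge1}p_k(z)x^k/k$ and $\cO=\cO(m,n)$. First take $c=q^{N/2}$. By the Cauchy identity, the left side is $\ev$ of $\exp\big(\sum_kp_k(z)P_{km,kn}/k\big)\,1$. By Steps 1 and 2 and Lemma \ref{osc}, this operator acts as the $N$-th exterior power of $g(\cO)$. The left side is thus the minor of $g(\cO)$ with indices $-N\le j,k<0$.

Since $b_{-N}=0$, the indices $j<-N$ form a separate block. On this block $L$ and $U$ are of trace class, because their entries decay exponentially. Cyclicity of the trace and \eqref{UL} give
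\[
\Tr L^{kn}U^{km}=q^{km}\Tr L^{kn}U^{km},
\]
so $\Tr\cO^k=0$ for all $k\ge1$. The determinant of $g(\cO)$ on this block is therefore $1$, which proves \eqref{fred} at $c=q^{N/2}$.

For general $c$, the entries of $\cO(rm,rn)$ lie in a band and decay exponentially as $j\to-\infty$, locally uniformly in $c$. In each degree in $z$, the right side is then a convergent sum of Laurent polynomials in $c$ of bounded degree, and so is itself a Laurent polynomial. It agrees with the left side at infinitely many values of $c$, hence at all of them.
\end{proof}

The bidiagonal factorization has a consequence that is not visible in \eqref{RJ}.

\begin{corollary}
Let $q>1$ and $c=q^{N/2}$. The polynomial $\sum_{r=0}^N\xi^r\,W_{(1^r)}(T_{m,n})$ has $N$ distinct negative zeros. In particular, the sequence $W_{(1^r)}/\binom Nr$ is strictly log-concave in $r$.
\end{corollary}

\begin{proof}
Specialize $z$ so that $g(x)=1+\xi x$. The polynomial becomes $\det(1+\xi\kappa_{m,n}L_N^nU_N^m)$, where $L_N$ and $U_N$ are the restrictions to $-N\le j<0$. Their two nonzero diagonals can be taken positive. So $L_N^nU_N^m$ is totally nonnegative and invertible, with positive entries next to the diagonal. By the Gantmacher-Krein theorem \cite{GK}, such a matrix has distinct positive eigenvalues. The last claim follows from Newton's inequalities.
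\end{proof}

\subsection{Triality in the fundamental representation}

For positive integers $m,n,N$ define
\[
J(m,n,N)=q^{-(m-1)(n-1)(N-1)/2}\;{}_3\phi_2(q^{1-m},q^{1-n},q^{1-N};q^2,0;q,q).
\]

\begin{theorem}\label{tri}
For coprime $m,n$, the value of $X(T_{m,n})$ at $c=q^{N/2}$ is $J(m,n,N)$, which is invariant under all permutations of $m,n,N$. Conversely, if all entries are at least $2$, then $J(m,n,N)=J(m',n',N')$ only when the two triples are permutations of each other.
\end{theorem}

\begin{proof}
At $c=q^{N/2}$, formula \eqref{F} reads
\begin{equation}\label{FJ}
F(m,n)=[N]\,q^{mnN/2}J(m,n,N)
\end{equation}
for all positive $m,n$. The first statement is thus the case $s=1$ of Theorem \ref{main}.

For the converse, let $\alpha\le\beta\le\gamma$ be the numbers $m-1,n-1,N-1$ in increasing order, and put $u=q^{-1}$. Then $J=u^{\alpha\beta\gamma/2}A(u)$, where
\[
A(u)=\sum_{i=0}^{\alpha}\frac{u^{i^2+i}}{(u;u)_i(u^2;u)_i}\prod_{r=0}^{i-1}(1-u^{\alpha-r})(1-u^{\beta-r})(1-u^{\gamma-r}).
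\]
Since $A(0)=1$, the function $J$ determines $\alpha\beta\gamma$ and $A$.

Compare $A$ with the fixed series $\sum_{i\ge0}u^{i^2+i}/((u;u)_i(u^2;u)_i)$. For $1\le i\le\alpha$, the $i$-th terms first differ at order $u^{i^2+\alpha+1}$. The terms with $i>\alpha$ have order at least $(\alpha+1)(\alpha+2)$. The difference therefore has order exactly $\alpha+2$, which determines $\alpha$.

As a rational function, the $i$-th term of $A$ has degree $i(\alpha+\beta+\gamma-1)-3\binom i2$. This increases strictly for $i\le\alpha$, so the degree of $A$ determines $\beta+\gamma$. Together with $\beta\gamma$, this determines $\beta$ and $\gamma$.
\end{proof}

For example, the Jones polynomial of $T_{3,4}$ and the $\mathfrak{sl}_4$ polynomial of the trefoil both equal $q^{-3}+q^{-5}-q^{-8}$. The ${}_3\phi_2$ form can also be reached from \eqref{GT} by a standard transformation \cite[Appendix III]{GR}. The permutation symmetry is a $q$-analogue of the rank-winding duality of 2d Yang-Mills theory \cite{BGV}, combined with $m\leftrightarrow n$. We have not found it stated for knot polynomials.

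\section{Matrix model and Wilson loops}\label{gauge}

\subsection{The full HOMFLY polynomial in 2d Yang-Mills theory}

Consider undeformed $U(m)$ Yang-Mills theory on the plane. Let $V_t$ be the holonomy around a simple loop of area $\mathcal A$, where $t=g_{\rm YM}^2\mathcal A/2$. It is distributed according to the heat kernel, so that
\begin{equation}\label{heat}
\big\langle\chi_\nu(gV_t)\big\rangle=e^{-t(m|\nu|/2+\ct(\nu))}\chi_\nu(g)
\end{equation}
for every polynomial character $\chi_\nu$ and every $g\in GL(m,\mathbb C)$. Put
\[
g_q=\operatorname{diag}(q^{(m-1)/2},q^{(m-3)/2},\dots,q^{-(m-1)/2}).
\]
For $|q|=1$, the matrix $g_qV_t$ is the holonomy of a loop that surrounds a puncture with monodromy $g_q$.

\begin{theorem}\label{YM}
For coprime $m,n$, all $q\ne0$ and $c=e^{-nt/2}$,
\[
\big\langle\Tr\,(g_qV_t)^n\big\rangle_{U(m)}=[m]\,c^{mn}\,X(T_{m,n}).
\]
\end{theorem}

\begin{proof}
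Expanding $p_n$ in hooks and using \eqref{heat}, we find that the left side is
\[
\sum_{r=0}^{n-1}(-1)^r\,c^{\,m+n-1-2r}\,\chi_{(n-r,1^r)}(g_q).
\]
Both sides are thus Laurent polynomials in $c$ and $q^{1/2}$, and it suffices to compare them at $c=q^{N/2}$ for $N\ge1$.

At these values, \eqref{P} shows that the sum equals $\ev(P_{N,n}1)$ evaluated at rank $m$. By Theorem \ref{main} and \eqref{FJ}, this is $[m]\,q^{mnN/2}J(N,n,m)$. Since $J(N,n,m)=J(m,n,N)$, it equals the right side.
\end{proof}

In this identity one winding of the knot becomes the rank, and $c$ measures the area. At $q=1$ the puncture disappears, and we recover the result of \cite{GT} on the leading polynomial at large $N$. All the subleading polynomials are produced by the monodromy $g_q$.

\subsection{The biorthogonal matrix model}

Let $q=e^{\hbar}>1$, $c=q^{N/2}$ and $v=mn\hbar$. Write $\rho=(\eta,\eta-1,\dots,-\eta)$ and
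\[
\Delta(w)=\sum_{\tau\in S_N}\sgn\tau\;e^{\langle\tau\rho,w\rangle}=\prod_{i<k}2\sinh\frac{w_i-w_k}{2}.
\]
The torus knot matrix model \cite{BEM} is
\begin{equation}\label{BEM}
W_\lambda(T_{m,n})=\frac1{\mathcal Z}\int_{\mathbb R^N}e^{-\|w\|^2/2v}\,\Delta(w/m)\,\Delta(w/n)\,s_\lambda(e^w)\,dw,
\end{equation}
normalized so that $W_\emptyset=1$.

To confirm the framing, replace $\Delta(w/n)$ by $N!\,e^{\langle\rho,w\rangle/n}$ and expand $s_\lambda=\sum_\beta K_{\lambda\beta}x^\beta$. Gaussian integration gives
\[
\sum_\beta K_{\lambda\beta}\,q^{mn\|\beta\|^2/2+m\langle\beta,\rho\rangle}\,\frac{\Delta(\hbar(\rho+n\beta))}{\Delta(\hbar\rho)},
\]
which is \eqref{RJ}.

The model \eqref{BEM} is biorthogonal \cite{DT}, with one-particle functions $e^{(i-\eta)w/n}$ and $e^{(k-\eta)w/m}$. Identify the first of these with $q^{m(i-\eta)^2/2n-\eta i}\,x^i$, and rescale the second family similarly. The Gram matrix becomes proportional to $(q^{ik})$, and its biorthogonal polynomials are the $u_l$. Multiplication by $e^w$ becomes the operator \eqref{onebody}. Hence $\cO(rm,rn)$, given by \eqref{O}, is the matrix of $e^{rw}$ in the biorthogonal basis. This carries out, in the Hermitian form of the model, the computation left open in \cite[Section 3.1]{GT}.

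\subsection{SUSY Wilson loops in every representation}

Let $\pi_\lambda$ be the representation of $\mathfrak{gl}_N$ with highest weight $\lambda$. The unnormalized $1/2$-BPS circular Wilson loop of $\mathcal N=4$ SYM theory is \cite{Pestun}
\[
\mathcal B_\lambda(v)=\big\langle\Tr e^{\pi_\lambda(M)}\big\rangle ,
\]
where $M$ is Hermitian with weight $e^{-\Tr M^2/2v}$, and $v$ is one quarter of the squared four-dimensional coupling.

\begin{theorem}\label{BPS}
Let $v>0$, $q=e^{v/mn}$ and $c=q^{N/2}$. For every $\lambda$ with at most $N$ rows,
\[
1\le\frac{W_\lambda(T_{m,n})}{\mathcal B_\lambda(v)}\le\cosh\Big(v\Big(\frac1m+\frac1n\Big)\|\lambda\|\,\|\rho\|\Big),
\]
where $\|\lambda\|^2=\sum_i\lambda_i^2$ and $\|\rho\|^2=N(N^2-1)/12$.
\end{theorem}

\begin{proof}
Let $dA$ be the invariant probability measure on Hermitian matrices with spectrum $\rho$. If $M$ has eigenvalues $w$, the Harish-Chandra formula \cite{HC} gives
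\[
\int e^{\Tr MA}\,dA=\Delta(w)\Big/\prod_{i<k}(w_i-w_k).
\]
So \eqref{BEM} is the average of $\Tr e^{\pi_\lambda(M)}$ over Hermitian matrices with weight
\[
e^{-\Tr M^2/2v}\iint e^{\Tr M(A/m+A'/n)}\,dA\,dA'.
\]
Completing the square shows that $M$ is distributed as $M_0+Z$. Here $M_0$ has the Gaussian law that defines $\mathcal B_\lambda$, and $Z=v(A/m+A'/n)$ is independent of $M_0$. The pair $(A,A')$ has density proportional to $e^{\Tr Z^2/2v}$.

The matrix $Z$ is traceless and its law is invariant under conjugation, so its mean is zero. The function $M\mapsto\Tr e^{\pi_\lambda(M)}$ is convex on Hermitian matrices \cite{Bhatia}. Jensen's inequality, applied to the average over $Z$, gives the lower bound.

For the upper bound we use the Golden-Thompson inequality $\Tr e^{H+H'}\le\Tr e^He^{H'}$ for Hermitian $H,H'$ \cite{Bhatia}. By Schur's lemma, the mean of $e^{\pi_\lambda(M_0)}$ is the scalar $\mathcal B_\lambda/\dim\pi_\lambda$. Hence
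\[
W_\lambda\le\mathcal B_\lambda\,\big\langle\Tr e^{\pi_\lambda(Z)}\big\rangle/\dim\pi_\lambda .
\]
The eigenvalues of $\pi_\lambda(Z)$ sum to zero. Every weight of $\pi_\lambda$ has norm at most $\|\lambda\|$, so these eigenvalues lie in $[-R,R]$, where $R=v(m^{-1}+n^{-1})\|\lambda\|\|\rho\|$. By convexity of the exponential, the mean of their exponentials is at most $\cosh R$.
\end{proof}

At fixed $v$ and $N$, every colored invariant therefore tends to the BPS loop from above as $m,n\to\infty$, with relative error $O(m^{-2}+n^{-2})$. In this limit the series in the entry $\cO_{j+e,j}(rm,rn)$ becomes ${}_1F_1(-N-j;e+1;-r^2v)$, which is proportional to a Laguerre polynomial. Theorem \ref{det} is thus a two-winding $q$-deformation of the Laguerre determinants that Fiol and Torrents found for BPS loops \cite{FT}.

\section{Outlook}

Theorem \ref{main} extends the hypergeometric formula of \cite{GT}, with its winding symmetry, to all colors and to links. Theorems \ref{tri} and \ref{YM} concern only the fundamental representation, and we do not claim a colored triality.

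For general $\lambda$, the expression given by \eqref{Frob} and \eqref{cycle} contains signs. It would be useful to find a symmetric form without cancellations, perhaps starting from the total positivity of $L$ and $U$. It is also natural to ask whether a Newton basis in $x+x^{-1}$ gives similar formulas for the colored Kauffman polynomials.

\appendix
\section{$q$-series notation and a determinant identity}

We follow \cite{GR}. Thus $(u;q)_i=\prod_{r=0}^{i-1}(1-uq^r)$, and $\qb{n}{e}=(q;q)_n/((q;q)_e(q;q)_{n-e})$, which is zero for $e>n$. Reversing the factors of $(q^{n-e-i+1};q)_i$ gives
\begin{equation}\label{binom}
\qb{n}{e+i}=\qb{n}{e}\,\frac{(q^{e-n};q)_i}{(q^{e+1};q)_i}\,(-1)^iq^{(n-e)i-\binom i2}.
\end{equation}
The next lemma is a finite-dimensional form of Wick's theorem.

\begin{lemma}\label{wick}
Let $O_1,\dots,O_s$ be matrices indexed by a finite set of integers, and let $\epsilon_i$ be commuting variables with $\epsilon_i^2=0$. Consider the principal minor of $(1+\epsilon_1O_1)\cdots(1+\epsilon_sO_s)$ on the negative indices. Its coefficient of $\epsilon_1\cdots\epsilon_s$ is
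\[
\sum_{j_1,\dots,j_s}\ \det_{1\le i,k\le s}\Big((O_i)_{j_i,j_k}\big(\mathbf 1_{j_k<0}-\mathbf 1_{i<k}\big)\Big).
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto the negative indices. Consider the block matrices $K=\operatorname{diag}(\epsilon_iO_i)$ and $S=(\mathbf 1_{i<k})_{i,k}$, and let $E$ be a column of $s$ identity blocks. The matrix $KS$ is strictly block upper triangular, so $\det(1-KS)=1$. Therefore
\[
\det\big(1+K(E\Pi E^t-S)\big)=\det\big(1+\Pi E^t(1-KS)^{-1}KE\Pi\big).
\]
Expanding the inverse as a geometric series gives
\[
E^t(1-KS)^{-1}KE=(1+\epsilon_1O_1)\cdots(1+\epsilon_sO_s)-1.
\]
So the determinant on the right is the minor in the statement.

Now expand the determinant on the left as the sum of the principal minors of $K(E\Pi E^t-S)$. Each row in block $i$ carries a factor $\epsilon_i$. The coefficient of $\epsilon_1\cdots\epsilon_s$ therefore comes from the minors with exactly one index $j_i$ in each block. These are the determinants displayed in the lemma.
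\end{proof}

\end{document}
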